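# Exact tail asymptotics for (max,plus)-linear systems under the Cramér condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lelarge proved that the stationary response time $Z$ of a light-tailed (max,plus)-linear system satisfies $\log\mathbb P(Z>x)\sim-\theta x$. He remarked that exact asymptotics seem out of reach in this generality. Under the Cramér condition we determine $\mathbb P(Z>x)$ up to constant factors, in every dimension and with arbitrary dependence between the matrix entries. For non-arithmetic systems we prove that $x^{1-m}e^{\theta x}\mathbb P(Z>x)$ converges, where $m$ is the largest number of bottlenecks in series. We give a necessary and sufficient condition for the limit to be positive. When it fails, the prefactor can be a non-integer power of $x$.

## 1. Introduction

Let $\otimes$ be the matrix product over $(\mathbb R\cup\{-\infty\},\max,+)$, and let $\|\cdot\|$ denote the largest entry. Let $(A_n,B_n,\tau_n)_{n\ge1}$ be i.i.d., where $A_n$ is an $s\times s$ matrix, $B_n$ is a column vector and $\tau_n$ is real. No independence is assumed within a triple. We study
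$$
Z=\sup_{n\ge0}\big\{\|A_1\otimes\cdots\otimes A_n\otimes B_{n+1}\|-(\tau_1+\dots+\tau_n)\big\}.
$$
If customers are numbered backwards and the $\tau_n$ are the interarrival times, this is the stationary maximal dater (end-to-end response time) of [14].

### Previous results

For general (max,plus)-linear systems with light tails, the best result I know is the logarithmic one of Lelarge [14, Theorems 1 and 2]. It extends work of Ganesh [9], and it also holds for monotone-separable networks [13]. Remark 1 of [14] says that exact asymptotics "seem to be out of reach in the general framework".

More is known for tandem queues. Ciucu and Mehri [3] prove upper bounds of the form (polynomial)$\times e^{-\theta x}$, with a degree that depends on the bottlenecks. Foss [8] obtains exact asymptotics for two stations in a regime where the Cramér condition fails.

There is a parallel theory for the ordinary affine recursion. Exact tails are known in the irreducible and scalar cases (Kesten [11], Goldie [10]), and for triangular matrices whose diagonal entries have distinct tail indices (Matsui and Świątkowski [15]). Equal indices are treated for $2\times2$ matrices by Damek and Zienkiewicz [5] and by Damek and Matsui [4], who found that equal diagonal entries change the answer. Chains of critical classes also govern pole orders under reducible Markov modulation (Beare and Toda [2]).

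### Assumptions

**(H1)** Each entry of $A_1$ is either a.s. finite or a.s. $-\infty$, and the diagonal entries are finite. Draw an edge $i\to j$ when $A_1(i,j)$ is finite. From every vertex one can reach some $j$ with $\mathbb P(B_1(j)>-\infty)>0$.

Put
$$
\Lambda(u)=\lim_n \tfrac1n\log\mathbb E\,e^{u(\|A_1\otimes\cdots\otimes A_n\|-\tau_1-\dots-\tau_n)}.
$$

**(H2)** (Cramér condition.) There is $\theta>0$ such that $\Lambda(\theta)=0$, $\Lambda(\theta/2)<0$, and $\mathbb E[\xi^+e^{\theta\xi}]<\infty$ for both $\xi=\|A_1\|-\tau_1$ and $\xi=\|B_1\|$.

A *class* is a strongly connected component $\ell$ of the graph. Define $\Lambda_\ell$ like $\Lambda$, using the diagonal blocks $A_n^\ell$. Call $\ell$ a *bottleneck* if $\Lambda_\ell(\theta)=0$. Two bottlenecks $\ell,\ell'$ are *resonant* if there is a deterministic $C$ such that
$$
\big|\,\|A_1^\ell\otimes\cdots\otimes A_n^\ell\|-\|A_1^{\ell'}\otimes\cdots\otimes A_n^{\ell'}\|\,\big|\le C\quad\text{a.s., for all }n.
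$$
This is an equivalence relation. For one-vertex classes $\{i\},\{j\}$ it means $A_1(i,i)=A_1(j,j)$ a.s.

A *chain* is a sequence of distinct bottlenecks, each accessible from the previous one. Define:

* $m$, the maximal length of a chain;
* $m_0$, the maximal length of a chain in which no two successive members are resonant.

A *word* is a finite product of matrices from the support of $A_1-\tau_1$. The support is taken among matrices with the given pattern of finite entries.

**(NA)** For each bottleneck $\ell$, the (max,plus) eigenvalues (maximal cycle means) of the $\ell$-blocks of words generate a dense subgroup of $\mathbb R$.

This holds whenever $\tau_1$ is independent of $A_1$ and non-lattice, that is, not concentrated on a set $u+d\mathbb Z$.

### New results

Let $a_n=\mathbb E\,e^{\theta(\|A_1\otimes\cdots\otimes A_n\|-\tau_1-\dots-\tau_n)}$. We write $\asymp$ for equality up to positive constant factors.

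**Theorem A (exact order).** *Under (H1) and (H2),*
$$
\mathbb P(Z>x)\asymp a_{\lceil x\rceil}\,e^{-\theta x}\qquad(x\to\infty).
$$
*Moreover $cn^{m_0-1}\le a_n\le Cn^{m-1}$ for some $c,C>0$, and $a_n=o(n^{m-1})$ if $m_0<m$.*

**Theorem B (exact asymptotics).** *Under (H1), (H2) and (NA), the limit*
$$
\Gamma=\lim_{x\to\infty}x^{1-m}e^{\theta x}\,\mathbb P(Z>x)
$$
*exists and is finite. It is positive if and only if $m_0=m$.*

In particular, $\mathbb P(Z>x)\sim\Gamma e^{-\theta x}$ with $\Gamma>0$ whenever no two bottlenecks are in series. Feedback is allowed, and no memory-loss or contraction property is assumed. The proof expresses $\Gamma$ recursively; see (10) and (14). Section 6 evaluates it for tandem queues and gives a resonant example with a non-integer power.

**Relation to [14].** There it is assumed that $A_n\otimes\mathbf 0=B_n\oplus\mathbf 0$. Replacing $B_n$ by this vector replaces $\|A_1\otimes\cdots\otimes A_n\otimes B_{n+1}\|$ by its running maximum. Since $\tau_n\ge0$, this does not change $Z$, and (H1) then holds.

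In the notation of [14], $\Lambda(u)=\Lambda_S(u)+\Lambda_T(-u)$. By [14, Lemmas 2 and 3], this function is convex, finite on $[0,\eta)$ and negative on $(0,\theta^*)$. Hence **every system of [14] with $\theta^*<\eta$ satisfies (H1) and (H2), with $\theta=\theta^*$.** I claim nothing when (H2) fails. In that case the prefactor depends on the fine structure of the service-time tail, even for a single queue.

## 2. Products of matrices

We pass to multiplicative notation. Put
$$
M_n(i,j)=e^{\theta(A_n(i,j)-\tau_n)},\qquad b_n(i)=e^{\theta B_n(i)}.
$$
From now on, **all matrix and vector products are taken in $(\mathbb R_+,\max,\times)$**. Words are written multiplicatively, $\vee$ is the entrywise maximum, and $|\cdot|$ is the largest absolute value of an entry. Set
$$
\Pi_{k,n}=M_{k+1}\cdots M_n,\qquad \Pi_n=\Pi_{0,n},\qquad X^k=\sup_{n\ge k}\Pi_{k,n}b_{n+1},\qquad X=X^0 .
$$
Then $e^{\theta Z}=|X|$ and $a_n=\mathbb E|\Pi_n|$. The vector $X^k$ has the law of $X$ and is independent of $\mathcal F_k=\sigma(M_1,\dots,M_k)$.

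For a vertex set $S$, let $X_S$ be the restriction of $X$ to $S$. Let $\Pi^S_{k,n}$ be the product of the $S\times S$ submatrices $M_j^S$. Put $W^S_{k,n}=|\Pi^S_{k,n}|$ and $W_n^S=W^S_{0,n}$. The constants $c,C>0$ and $q\in(0,1)$ may change from line to line.

By (H2), the variables $|M_1|$ and $|b_1|$ belong to $L\log L$, and
$$
\mathbb E|\Pi_n|^{1/2}\le Cq^n,\qquad \mathbb E|X|^{1/2}<\infty. \tag{1}
$$
Put $a_n(i,j)=\mathbb E\,\Pi_n(i,j)$. By independence,
$$
\max_k a_n(i,k)a_p(k,j)\le a_{n+p}(i,j)\le\sum_k a_n(i,k)a_p(k,j). \tag{2}
$$
Every vertex has a loop, so $\Pi_n(i,j)>0$ whenever $n\ge s$ and $j$ is accessible from $i$.

We also have
$$
\mathbb E[\Pi_n(i,j)\log^+\Pi_n(i,j)]\le Cn\,a_n(i,j). \tag{3}
$$
Indeed, $\log^+\Pi_n(i,j)\le\sum_{k\le n}\log^+|M_k|$ and $\mathbb E[M_k(i',j')\log^+|M_k|]\le Ca_1(i',j')$. So the $k$th term contributes at most
$$
C\sum_{i',j'}a_{k-1}(i,i')\,a_1(i',j')\,a_{n-k}(j',j)\le Ca_n(i,j).
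$$
The same argument applies to $\Pi^S_n$.

Suppose $S=S_1\sqcup S_2$ and there is no edge from $S_2$ to $S_1$. Splitting paths at their exit from $S_1$ gives
$$
\mathbb EW_n^S\le \mathbb EW_n^{S_1}+\mathbb EW_n^{S_2}+C\sum_{k+p=n-1}\mathbb EW_k^{S_1}\,\mathbb EW_p^{S_2}. \tag{4}
$$
Therefore $\mathbb EW^S_n\le Cq^n$ when $S$ is a union of non-bottleneck classes. In particular $m\ge1$.

The measure in the next lemma is a (max,×) analogue of the Gibbs measures of Feng and Lau [7].

**Lemma 1.** *Let $\ell$ be a bottleneck and $i,j\in\ell$.*

*(a) For all $n$, $1\le\mathbb EW_n^\ell\le C$ and $a_n(i,i)\ge c$. For $n\ge2s$, $a_n(i,j)\ge c$.*

*(b) There is a stationary ergodic law $Q_\ell$ for the sequence $(M_n)$ whose density with respect to $\mathbb P$ on $\mathcal F_n$ lies between $cW_n^\ell$ and $CW_n^\ell$.*

*Proof.* (a) The sequence $\mathbb EW_n^\ell$ is submultiplicative with growth rate $1$, so it is at least $1$. The sequence $a_n(i,i)$ is supermultiplicative with growth rate at most $1$, so it is at most $1$. By (2), $a_{n+2s}(i,j)\ge c\,\mathbb EW_n^\ell$. These three facts, with $a_n(i,i)>0$, give (a).

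(b) For a nonnegative $\ell\times\ell$ matrix $G$ put
$$
h_k(G)=k^{-2}\sum_{n,p=2s}^{2s+k-1}\mathbb E\,|\Pi^\ell_{0,n}\,G\,\Pi^\ell_{n,n+p}|.
$$
By (a), $c|G|\le h_k(G)\le C|G|$, and the $h_k$ are uniformly Lipschitz. By telescoping, both $\mathbb Eh_k(GM_1^\ell)$ and $\mathbb Eh_k(M_1^\ell G)$ equal $h_k(G)+O(|G|/k)$. A subsequential limit $h_\infty$ therefore satisfies
$$
\mathbb Eh_\infty(GM_1^\ell)=\mathbb Eh_\infty(M_1^\ell G)=h_\infty(G).
$$
So the densities $h_\infty(\Pi_n^\ell)/h_\infty(\mathrm{Id})$ are consistent and define a stationary law $Q_\ell$.

Let $E\in\mathcal F_n$, and let $E'$ depend on $M_{n+2s+1},\dots,M_p$. Integrating over the $2s$ middle matrices and using (a),
$$
Q_\ell(E\cap E')\ge c\,\mathbb E[W^\ell_n;E]\,\mathbb E[W^\ell_{n+2s,p};E']\ge c\,Q_\ell(E)Q_\ell(E').
$$
By the monotone class theorem, the outer inequality extends to shift-invariant $E'$, and then to all $E$. Taking $E$ to be the complement of $E'$ proves ergodicity. ∎

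**Lemma 2.** *If the bottlenecks $\ell,\ell'$ are not resonant, then $\mathbb E(W_n^\ell W_n^{\ell'})^{1/2}\le Cq^n$.*

*Proof.* If $Q_\ell=Q_{\ell'}$, comparing densities shows that $\ell,\ell'$ are resonant. So the two ergodic laws are distinct, and hence mutually singular. For $E\in\mathcal F_n$, Cauchy–Schwarz gives
$$
\mathbb E(W_n^\ell W_n^{\ell'})^{1/2}\le C\big(Q_\ell(E)^{1/2}+Q_{\ell'}(E^c)^{1/2}\big).
$$
By singularity, the right side is less than $1$ for suitable $n$ and $E$. The left side is submultiplicative in $n$, so it decays exponentially. ∎

## 3. The growth of $a_n$

**Lemma 3.** *(a) For every $n$ there are a vertex $i$ and a bottleneck vertex $j$ with $a_n(i,j)\ge c\max_{k\le n}a_k$.*

*(b) $a_{2n}\le Ca_n$.*

*Proof.* (a) Let $\beta_n$ be the maximum of $a_n(i,j)$ over all $i$ and all bottleneck vertices $j$. By (2) and Lemma 1, $\beta_n\ge c\beta_p$ for $p\le n$, and $\beta_0=1$. Splitting a path at its last visit to a bottleneck gives, for $k\le n$,
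$$
a_k\le Cq^k+C\sum_{p\le k}\beta_pq^{k-p}\le C\beta_n.
$$

(b) For classes $\ell,\ell'$ let $\alpha_n(\ell,\ell')=\max\{a_k(i,j):k\le n,\ i\in\ell,\ j\in\ell'\}$. Then $1\le\alpha_n(\ell,\ell)\le C$. By (2),
$$
\alpha_{2n}(\ell,\ell')\le C\sum_{\ell''}\alpha_n(\ell,\ell'')\alpha_n(\ell'',\ell'),\qquad
\alpha_n(\ell,\ell'')\alpha_n(\ell'',\ell')\le C\alpha_{2n+s}(\ell,\ell').
$$
We show $\alpha_{2n}(\ell,\ell')\le C\alpha_n(\ell,\ell')$ for large $n$, by induction on the number of classes lying on paths from $\ell$ to $\ell'$.

The terms with $\ell''\in\{\ell,\ell'\}$ are at most $C\alpha_n(\ell,\ell')$. In any other nonzero term, the induction hypothesis lets us replace $n$ by $\lceil n/4\rceil$ in both factors, at the cost of a constant. The second inequality then bounds that term by $C\alpha_n(\ell,\ell')$.

Finally, $a_n\asymp\max_{\ell,\ell'}\alpha_n(\ell,\ell')$ by (a). ∎

A *route* $R$ is a sequence of distinct classes with an edge from each to the next. We also write $R$ for the union of these classes. A route is *good* if it contains $m$ bottlenecks and no two successive ones are resonant. Good routes exist if and only if $m_0=m$.

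**Lemma 4.** *We have $a_n\ge cn^{m_0-1}$. Every route satisfies $\mathbb EW_n^R=O(n^{m-1})$, and a route that is not good satisfies $\mathbb EW_n^R=o(n^{m-1})$.*

*Proof. Lower bound.* Let $\ell,\ell'$ be non-resonant bottlenecks, with $\ell'$ accessible from $\ell$. Fix $i\in\ell$, $j\in\ell'$ and an integer $L>s$. For $0\le p<\lfloor n/L\rfloor$ put
$$
\xi_p=\Pi_{pL}(i,i)\,\Pi_{pL,pL+s}(i,j)\,\Pi_{pL+s,n}(j,j)\le\Pi_n(i,j).
$$
Then $\mathbb E\xi_p\ge c$. For $p<p'$, apply Lemma 2 on the time interval $(pL+s,p'L]$ and Lemma 1 on $(0,pL]$ and $(p'L+s,n]$. This gives $\mathbb E\min(\xi_p,\xi_{p'})\le Cq^{(p'-p)L}$. These constants do not depend on $L$. Since
$$
\max_p\xi_p\ge\sum_p\xi_p-\sum_{p<p'}\min(\xi_p,\xi_{p'}),
$$
a large fixed $L$ gives $a_n(i,j)\ge cn$ for large $n$. Multiplying along a chain by means of (2), and using Lemma 3(a), gives $a_n\ge cn^{m_0-1}$.

*Upper bounds.* By (4), a route with $k\ge1$ bottlenecks satisfies $\mathbb EW_n^R=O(n^{k-1})$. By (4) again, it remains to prove $\mathbb EW^S_n=o(n)$ for a route $S$ whose first and last classes $\ell,\ell'$ are resonant bottlenecks and which contains no other bottleneck.

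Paths that miss $\ell$ or $\ell'$ contribute $O(1)$. Any other path is last in $\ell$ at some time $k$ and first in $\ell'$ at some time $k+p$. Its weight is at most
$$
\xi_{k,p}=W_k^\ell\,V_{k,p}\,W^{\ell'}_{k+p,n},
$$
where $V_{k,p}$ is the largest weight of such a connecting piece. We have $\mathbb E\xi_{k,p}\le C\,\mathbb EV_{k,p}\le Cq^p$.

Fix an integer $P$ and $L>1$. Let $E_k$ be the event that all nonzero entries of $M_{k+1},\dots,M_{k+P+s}$ lie in $[1/L,L]$. Suppose $p\le P$ and $k\le n-P-s$. On $E_k$, resonance gives
$$
\xi_{k,p}\le CL^{P+s}\,W_k^\ell\, W^\ell_{k+P+s,n}\le CL^{2(P+s)}W_n^\ell .
$$
So the maximum of all these $\xi_{k,p}1_{E_k}$ has mean bounded in $n$. Also $\mathbb E[\xi_{k,p};E_k^c]\le\varepsilon_P(L)$ uniformly in $k$ and $n$, where $\varepsilon_P(L)\to0$ as $L\to\infty$. The number of pairs with $p\le P$ and $k>n-P-s$ is bounded. Hence
$$
\limsup_n \mathbb EW_n^S/n\le Cq^P+P\varepsilon_P(L).
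$$
Let $L\to\infty$ and then $P\to\infty$. ∎

Since $a_n\le\sum_R\mathbb EW^R_n$, Lemma 4 proves the assertions about $a_n$ in Theorem A.

## 4. Proof of Theorem A

**A Green function bound.** Let $S$ be a union of classes such that every vertex of $S$ leads to a bottleneck within $S$. We claim that, for all $N$ and all $t>0$,
$$
\sum_{n\le N}\mathbb P(W^S_n>t)\le C\,\mathbb EW_N^S/t. \tag{5}
$$
By Lemma 1, $\mathbb E[W^S_N\mid\mathcal F_n]\ge cW^S_n$ for $n\le N$. Let $\sigma=\inf\{n:W_n^S>t\}$. By the strong Markov property, Markov's inequality and (1), the left side of (5) is at most
$$
\mathbb E\big[(W^S_\sigma/t)^{1/2};\sigma\le N\big]\sum_{k\ge0}\mathbb E(W^S_k)^{1/2}\le \frac Ct\,\mathbb E[W^S_\sigma;\sigma\le N]\le \frac Ct\,\mathbb EW^S_N .
$$

**Upper bound.** Let $S$ be the set of all vertices that lead to a bottleneck. No edge leaves $S^c$, and $S^c$ contains no bottleneck, so $\mathbb E|X_{S^c}|<\infty$. We have
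$$
|X|\le|X_{S^c}|\vee\sup_{n\ge0}W_n^S\zeta_{n+1},\qquad \zeta_n=|b_n|\vee|M_n||X^n_{S^c}|.
$$
The variable $\zeta_{n+1}$ is integrable and independent of $W_n^S$. Use (5) for $n\le N$ and (1) for $n>N$:
$$
\mathbb P(|X|>t)\le Ca_N/t+Ct^{-1/2}q^N .
$$
For $N=\lceil C_0\log t\rceil$ with $C_0$ large, this is at most $Ca_N/t$.

**Lower bound.** We first show that every vertex $j$ of a bottleneck $\ell$ satisfies
$$
\mathbb P(X_j>t)\ge c/t\qquad(t\ge1). \tag{6}
$$
Write $W=W^\ell$ and $\sigma=\inf\{n:W_n>t\}$. Then
$$
1\le\mathbb EW_N\le C\,\mathbb E[W_\sigma;\sigma\le N]+t^{1/2}\,\mathbb EW_N^{1/2}.
$$
Letting $N\to\infty$ gives $\mathbb E[W_\sigma;\sigma<\infty]\ge c$.

By (5), $\sum_n\mathbb E[W_n;y<W_n\le2y]\le C$ for every $y>0$. Hence, for $L>1$,
$$
\begin{aligned}
\mathbb E[W_\sigma;\sigma<\infty,\ W_\sigma>Lt]&\le\sum_n\mathbb E\big[W_n|M_{n+1}|;\ Lt/|M_{n+1}|<W_n\le t\big]\\
&\le C\,\mathbb E\big[|M_1|(1+\log|M_1|);\ |M_1|>L\big].
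\end{aligned}
$$
The last expression tends to $0$ as $L\to\infty$. Fixing a large $L$ gives $\mathbb P(\sigma<\infty)\ge c/t$.

By (H1), there is $\varepsilon>0$ with $\mathbb P(X_i>\varepsilon)\ge\varepsilon$ for all $i$. The strong Markov property yields $\mathbb P(|X_\ell|>\varepsilon t)\ge c/t$. Since $X_j\ge\min_{i\in\ell}\Pi_s(j,i)\,|X^s_\ell|$, (6) follows.

Now take $n=\lfloor c_0\log t\rfloor$, choose $i,j$ by Lemma 3(a), and put $Y=\Pi_n(i,j)$. If $c_0$ is small, (3) gives $\mathbb E[Y;Y>t]\le\frac12\mathbb EY$. By (6),
$$
\mathbb P(|X|>t)\ge\mathbb P(YX^n_j>t)\ge c\,\mathbb E[Y;Y\le t]/t\ge c\,a_n/t .
$$
With $t=e^{\theta x}$, Lemma 3 gives $a_n\asymp a_N\asymp a_{\lceil x\rceil}$. This proves Theorem A. ∎

## 5. Proof of Theorem B

If $m_0<m$, Theorem A shows that the limit is $0$. Assume $m_0=m$. Theorem A then gives positive and finite bounds, so only convergence remains to be proved. Put
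$$
\omega_r(t)=(\log t)^{r-1}/t .
$$

### 5.1 Reductions

**Separating the routes.** To each route, associate a subsystem on its vertices. Keep only the edges inside its classes and the edges from each class to the next, and set $b_n=0$ outside its last class. Then $|X|$ is the largest of the norms of the solutions of these subsystems.

Discard the routes for which $b_n=0$ a.s. A route without a bottleneck has an integrable solution. Any other route that is not good has tail $o(\omega_m(t))$, by Theorem A and Lemma 4.

We may therefore replace the system by the **disjoint union of the remaining good routes**, all driven by the same random sequence. It satisfies (H1), (H2) and (NA), and we keep the same notation for it.

**Levels.** Let $I_r$ be the set of vertices from which exactly $r$ bottlenecks are accessible, counting the vertex's own class. For $r\ge1$, the part of $I_r$ on each route consists of some non-bottleneck classes followed by one bottleneck. Edges leaving $I_r$ enter $I_{r-1}$, and $b_n$ vanishes on $I_r$ for $r\ge2$.

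By (4), $\mathbb EW_n^{I_r}\le C$. By (3) and (4), $|X_{I_0}|\in L\log L$. For $r\ge1$, Theorem A applied to $I_0\cup\dots\cup I_r$ gives $\mathbb P(|X_{I_r}|>t)\le C(1+\log^+t)^{r-1}/t$ for all $t>0$. Consequently
$$
\mathbb P(y|X_{I_r}|>t)\le C(y+\sqrt y)\,\omega_r(t)\qquad(y\ge0,\ t\ge e). \tag{7}
$$
It follows that, for fixed $n$,
$$
X_{I_r}=\Pi^{I_r}_nX^n_{I_r}\vee R_n,\qquad \mathbb P(|R_n|>t)=o(\omega_r(t)). \tag{8}
$$
Here $R_n$ collects the paths that have ended or left $I_r$ by time $n$.

For row vectors $v\in\mathbb R_+^{I_r}$ define $F_t(v)=\mathbb P(vX>t)/\omega_r(t)$. We prove by induction on $r\ge1$:

> $(P_r)$ As $t\to\infty$, $F_t$ converges pointwise on $\mathbb R_+^{I_r}$ to a function $H_r$.

Theorem B then follows, with $\Gamma=\theta^{m-1}H_m(\mathbf 1)$.

If $|v-v'|\le\delta^2\le1$, then $v'\le(1+\delta)v\vee2\delta\mathbf 1$. So
$$
F_t(v')\le F_t((1+\delta)v)+F_t(2\delta\mathbf 1). \tag{9}
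$$
Since $\omega_r(t/a)\sim a\,\omega_r(t)$, the limit in $(P_r)$ is necessarily *homogeneous*: $H_r(av)=aH_r(v)$. By (9) it is continuous. By (7) and dominated convergence, $\mathbb EF_t(V)\to\mathbb EH_r(V)$ for every integrable random vector $V$ taking values where $F_t$ converges. This is a form of Breiman's lemma.

**Types.** A *type* is the union $K$ of the bottlenecks in one resonance equivalence class within $I_r$. We claim that it suffices to prove convergence of $F_t$ on $\mathbb R_+^K$ for each type $K$.

Indeed, for distinct types $K,K'$, (7), (8) and Lemma 2 give, for every $n$,
$$
\limsup_t\frac{\mathbb P(|X_K|>t,\ |X_{K'}|>t)}{\omega_r(t)}\le\limsup_t\frac{\mathbb P\big(\min(W_n^K,W_n^{K'})\,|X^n_{I_r}|>t\big)}{\omega_r(t)}\le Cq^n .
$$
So the left side is $0$. By Bonferroni's inequalities, $F_t(v)\to\sum_KH_r(v_K)$ whenever $v$ is supported on bottleneck vertices.

For general $v$, write $v\Pi_n^{I_r}=V_n'\vee V_n''$, where $V'_n$ is the part on bottleneck vertices and $V_n''$ is the rest. Then $\mathbb E|V_n''|\le Cq^n|v|$. By (7) and (8), the upper and lower limits of $F_t(v)$ are both within $O(q^n)$ of $\mathbb EH_r(V_n')$. They therefore coincide, which proves the claim.

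### 5.2 Ergodic properties of a type

Fix a type $K$. The matrices $M_n^K$ are block diagonal, and $W_n:=W_n^K\asymp W_n^\ell$ for each bottleneck $\ell\subset K$. For $v\in\mathbb R_+^K$ write $v_n=v\Pi_n^K$.

Let $\mathcal C$ be the space of continuous homogeneous functions on $\mathbb R_+^K$, with the supremum norm over the sphere $|v|=1$. Put $\mathcal Tf(v)=\mathbb Ef(v_1)$.

**Lemma 5.** *(a) For $f\in\mathcal C$, the averages $\frac1n\sum_{j<n}\mathcal T^jf$ converge in $\mathcal C$ to a limit $\bar f$, and $\mathcal T\bar f=\overline{\mathcal Tf}=\bar f$. For fixed $v$, the map $f\mapsto\bar f(v)$ is integration against a finite measure on the sphere.*

*(b) There is $\mu=\mu_K\in(0,\infty)$ such that, for every $v\ne0$,*
$$
\mathbb E\Big[|v_n|\,\big|\tfrac1n\log|v_n|-\mu\big|\Big]\to0.
$$

*Proof.* (a) The norm of $\mathcal T^n$ is at most $\mathbb EW_n\le C$. If $f$ is Lipschitz, then $\mathcal T^nf$ has Lipschitz constant at most $C\,\mathrm{Lip}(f)$. By Arzelà–Ascoli and the density of Lipschitz functions, all orbits of $\mathcal T$ are relatively compact. The mean ergodic theorem for power-bounded operators [12, §2.1] gives convergence and invariance. The last assertion follows from positivity and the Riesz representation theorem.

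(b) Let $Q=Q_\ell$ for some $\ell\subset K$. Then $\mathbb E_Q\log^+W_1<\infty$, and $\mathbb E_QW_n^{-1/2}\le C\,\mathbb EW_n^{1/2}\le Cq^n$. By Kingman's subadditive theorem, $\frac1n\log W_n$ converges in $L^1(Q)$ to a finite constant $\mu$. Jensen's inequality shows that $\mu>0$. Thus $\mathbb E\big[W_n|\frac1n\log W_n-\mu|\big]\to0$.

For $|v|=1$ we have $|v_n|\le W_n$ and $0\le|v_n|\log(W_n/|v_n|)\le W_n$. This gives (b). ∎

The next lemma is of Choquet–Deny type. Its proof combines the classical martingale argument with the *cyclicity theorem* [1, §3.7]: if $w$ is an irreducible (max,×) matrix of size at most $s$, with eigenvalue $\rho$, then $w^{j+s!}=\rho^{s!}w^j$ for all large $j$. Cyclicity takes the place of a contraction assumption.

**Lemma 6.** *Let $F:\mathbb R_+^K\to\mathbb R$ satisfy $|F(v)|\le C|v|$ and $\mathbb EF(v_1)=F(v)$ for all $v$. Suppose that the functions $F^{[a]}(v)=F(av)/a$, $a>0$, are equicontinuous on the unit ball. Then $F$ is homogeneous.*

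*Proof.* Let $h=\bar f$ for $f(v)=|v|$. Then $\mathcal Th=h$, and $h(v)\asymp|v|$ by Lemma 1. The function $\phi=F/h$ is bounded. For each $\varepsilon>0$ there is $\delta\in(0,\frac12)$ such that $|u-u'|\le\delta|u|$ implies $|\phi(u)-\phi(u')|\le\varepsilon$.

For $v\neq0$ put
$$
V_k(v)=\mathbb E\big[h(v_k)(\phi(v_k)-\phi(v))^2\big]=\mathbb E\,(F^2/h)(v_k)-(F^2/h)(v).
$$
The sequence $\mathbb E(F^2/h)(v_n)$ is therefore nondecreasing, and it is bounded. So $\mathbb EV_k(v_n)\to0$ as $n\to\infty$.

Let $w$ be the $K$-block of a word of length $k$. The event $|\Pi_k^K-w|\le\delta\min_iw(i,i)$ has positive probability. On this event, $|v_k-vw|\le\delta|vw|$ and $|v_k|\ge c_w|v|$ for all $v$. Therefore
$$
|v|\,(\phi(vw)-\phi(v))^2\le2\varepsilon^2|v|+C_{\varepsilon,w}V_k(v).
$$
Substitute $v_n$ for $v$, take expectations and apply Cauchy–Schwarz. Since $\varepsilon$ is arbitrary,
$$
\mathbb E\big[|v_n|\,|\phi(v_nw)-\phi(v_n)|\big]\to0. \tag{$*$}
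$$
The same holds for $\phi(a\,\cdot)=F^{[a]}/h$, for every $a>0$.

By continuity, the resonance bounds hold for all words. The eigenvalue of a block $w^\ell$ is $\lim_n|(w^\ell)^n|^{1/n}$, so all blocks of $w$ have the same eigenvalue $\rho$. By cyclicity, $w^{j+s!}=aw^j$ for some $j\ge1$, with $a=\rho^{s!}$.

Apply $(*)$ to $\phi$ with the word $w^{j+s!}$, and to $\phi(a\,\cdot)$ with the word $w^j$. We obtain
$$
F^{[a]}(v)-F(v)=\mathbb E\big[h(v_n)(\phi(av_n)-\phi(v_n))\big]\to0 .
$$
Thus the closed multiplicative group $\{a:F^{[a]}=F\}$ contains every such $\rho^{s!}$. By (NA), it is all of $(0,\infty)$. ∎

### 5.3 The first level

Let $r=1$. Then $F_t(v)=t\,\mathbb P(vX>t)\le C|v|$ for all $t>0$, and $F_t(av)=aF_{t/a}(v)$. Also
$$
X_K=M_1^KX_K^1\vee b',\qquad |b'|\le|b_1|\vee|M_1||X^1_{I_0}|,
$$
and $|b'|$ is integrable. Hence
$$
0\le F_t(v)-\mathbb EF_t(v_1)\le t\,\mathbb P(|v||b'|>t)\to0 .
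$$

**Subsequential limits.** Put $F^\varepsilon_t=\varepsilon^{-1}\int_0^\varepsilon F_{te^y}\,dy$. By (9),
$$
F_t^\varepsilon(v')\le F_t^\varepsilon(v)+C_\varepsilon(1+|v|)\delta\qquad\text{if }|v-v'|\le\delta^2\le1,
$$
uniformly in $t>0$. So every sequence $t\to\infty$ has a subsequence along which $F_t^\varepsilon\to F^\varepsilon$ locally uniformly, for all $\varepsilon=1/k$, $k\ge1$.

Each $F^\varepsilon$ satisfies the hypotheses of Lemma 6 and is therefore homogeneous. Equivalently, $F_{at}^\varepsilon\to F^\varepsilon$ for every $a>0$. Since $F^1_t$ is the average of the functions $F^{1/k}_{te^{j/k}}$, $0\le j<k$, all the $F^\varepsilon$ equal a single function $F\in\mathcal C$.

Finally, $e^{-\varepsilon}F_t^\varepsilon\le F_t\le e^\varepsilon F^\varepsilon_{te^{-\varepsilon}}$. So along the subsequence, $F_{at}\to F$ pointwise for every $a>0$.

**Identifying the limit.** We follow the idea of Goldie's formula [10]. Let
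$$
U_t(v)=\mathbb E\min(vX,t)=\int_0^tF_y(v)\,\frac{dy}y,
$$
and let $\hat U_t\in\mathcal C$ agree with $U_t$ on the sphere. For $|v|=1$,
$$
U_t(v)-\mathbb EU_t(v_1)=(\hat U_t-\mathcal T\hat U_t)(v)+\mathbb E\Big[|v_1|\int_{1/|v_1|}^1F_{at}\Big(\frac{v_1}{|v_1|}\Big)\frac{da}a\Big].
$$
The left side lies in $[0,\mathbb E|b'|]$ and tends to
$$
\Delta(v)=\mathbb E(vb'-v_1X^1)^+ .
$$
The last term is uniformly bounded, because $|M_1|\in L\log L$. Along the subsequence it tends to $G(v)=\mathbb E[F(v_1)\log(|v_1|/|v|)]$. Both $\Delta$ and $G$ belong to $\mathcal C$.

Integrate the identity against the measures of Lemma 5(a). The term $\hat U_t-\mathcal T\hat U_t$ integrates to zero, and bounded convergence gives $\bar\Delta=\bar G$.

Since $F(v_n)$ is a martingale,
$$
\sum_{j<n}\mathcal T^jG(v)=\mathbb E\big[F(v_n)\log(|v_n|/|v|)\big].
$$
Lemma 5(b) now gives $\bar G=\mu F$. So $F$ does not depend on the subsequence. This proves $(P_1)$, with
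$$
H_1=\bar\Delta/\mu_K\quad\text{on }\mathbb R_+^K. \tag{10}
$$

### 5.4 The induction step

Let $r\ge2$, assume $(P_{r-1})$, and let $K$ be a type in $I_r$. Let $J$ be the part of $I_{r-1}$ lying on routes that meet $K$. The routes are good, so no bottleneck of $J$ is resonant with those of $K$. It follows that
$$
\mathbb E\min(W_n^K,W_n^J)\le\mathbb E(W_n^KW_n^J)^{1/2}\le Cq^n. \tag{11}
$$
To see this, split a path in $J$ at its entrance into a bottleneck, if there is one. Use Cauchy–Schwarz before that time and Lemma 2 after it, and sum over the possible times.

Let $N_n$ be the $K\times J$ block of $M_n$. For $v\in\mathbb R_+^K$ put $Y_n=v_{n-1}N_nX^n_J$, so that $vX=\sup_{n\ge1}Y_n$. Define
$$
g_t(v)=\mathbb P\Big(Y_1>t\ge\sup_{n\ge2}Y_n\Big).
$$
Then $\mathbb P(vX>t)=g_t(v)+\mathbb P(v_1X^1>t)$. Iterating and using (1),
$$
\mathbb P(vX>t)=\sum_{n<N}\mathbb Eg_t(v_n)+O(t^{-1/2}q^N). \tag{12}
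$$

**Step 1: distant exceedances are negligible.** We prove the following estimate, an anti-clustering bound of the kind used in extreme value theory [6]:
$$
\limsup_{t\to\infty}\ \sup_{|v|\le1}\ \frac{\mathbb P(Y_1>t,\ \sup_{n>k}Y_n>t)}{\omega_{r-1}(t)}\le Cq^k\qquad(k\ge1). \tag{13}
$$
Let $p=\lceil(\log t)^{1/3}\rceil$. Separate the paths that are still in $J$ at time $p$ from the others. This gives
$$
Y_1\le|M_1|\,|\Pi^J_{1,p}X^p_J|\ \vee\max_{1\le n<p}\xi_n,\qquad
\xi_n=|M_1|\,W^J_{1,n}\,\big(|b_{n+1}|\vee|M_{n+1}||X^{n+1}_{I_{r-2}}|\big).
$$
The three factors of $\xi_n$ are independent. There are two cases.

* If $r\ge3$, then (7) gives $\mathbb P(\xi_n>t)\le C\omega_{r-2}(t)$.
* If $r=2$, then (3) gives $\mathbb E[\xi_n\log^+\xi_n]\le Cn$, so $\mathbb P(\xi_n>t)\le Cn/(t\log t)$.

In both cases $\mathbb P(\max_{n<p}\xi_n>t)=o(\omega_{r-1}(t))$.

Outside this event, $Y_1>t$ implies $|M_1|W^J_{1,n}|X^n_J|>t$ for all $1\le n\le p$. For $n\ge2$ put
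$$
V_n=|M_1|\,\min(W^K_{1,n-1},W^J_{1,n-1})\,|M_n| .
$$
If in addition $Y_n>t$ for some $k<n\le p$, then $V_n|X^n_J|>t$. If instead $\sup_{n>p}Y_n=v_pX^p>t$, then $V_p|X^p|>t$.

The variable $V_n$ is independent of $X^n$, and $\mathbb EV_n\le Cq^n$ by (11). By (7), these possibilities have total probability at most $Cq^k\omega_{r-1}(t)+Cq^p\omega_m(t)$. The last term is $o(1/t)$, which proves (13).

**Step 2: asymptotics of $g_t$.** Define $f_0=0$ and
$$
f_k(v)=\mathbb EH_{r-1}\big((v\Pi_k)_J\big).
$$
These functions belong to $\mathcal C$. By $(P_{r-1})$, (7) and (8),
$$
\frac{\mathbb P(\max_{1\le n\le k}Y_n>t)}{\omega_{r-1}(t)}\to f_k(v),\qquad
\frac{\mathbb P(\max_{2\le n\le k}Y_n>t)}{\omega_{r-1}(t)}\to\mathcal Tf_{k-1}(v).
$$
The convergence is uniform for $|v|\le1$, because the functions are monotone in $v$ and the limits are continuous.

Put $\gamma_k=f_k-\mathcal Tf_{k-1}$. Subtracting and using (13),
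$$
\limsup_t\sup_{|v|\le1}\big|g_t(v)/\omega_{r-1}(t)-\gamma_k(v)\big|\le Cq^k .
$$
Hence $\gamma_k$ converges in $\mathcal C$ to some $\gamma$, and $g_t/\omega_{r-1}(t)\to\gamma$ uniformly on the unit ball.

**Step 3: summation.** Fix $v\neq0$, and put $L=\log t$ and $\beta_t(n)=\mathbb Eg_t(v_n)/\omega_{r-1}(t)$. By (12), for a large constant $C_0$,
$$
F_t(v)=\frac1L\sum_{n\le C_0L}\beta_t(n)+o(1).
$$
By (7), $g_t(u)\le C(|u|+|u|^{1/2})\,\omega_{r-1}(t)$. In particular $\beta_t(n)$ is bounded.

By Lemma 5(b), there are $\delta_n\to0$ such that the events $E_n=\{|\log|v_n|-\mu n|\le\delta_nn\}$ satisfy $\mathbb E[|v_n|;E_n^c]\to0$. Together with (1), this shows that the contribution of $E_n^c$ to $\beta_t(n)$ tends to $0$ as $n\to\infty$, uniformly in $t$.

Fix $\varepsilon>0$ and let $t\to\infty$. We distinguish three ranges of $n$.

* Suppose $\mu n\ge(1+\varepsilon)L$. Markov's inequality gives $\mathbb P(E_n)=O(t^{-1-\varepsilon/2})$, so $\beta_t(n)\to0$ uniformly.
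* Suppose $\varepsilon L\le\mu n\le(1-\varepsilon)L$. Then $t/|v_n|\to\infty$ uniformly on $E_n$. Since $g_t(u)=g_{t/|u|}(u/|u|)$, Step 2 gives, uniformly in this range,
$$
\beta_t(n)=(1-\mu n/L)^{r-2}\,\mathcal T^n\gamma(v)+o(1).
$$
* The remaining indices contribute $O(\varepsilon)$ to $F_t(v)$.

Therefore
$$
F_t(v)=\frac1L\sum_{n<L/\mu}\Big(1-\frac{\mu n}L\Big)^{r-2}\mathcal T^n\gamma(v)+o(1)\ \longrightarrow\ \frac{\bar\gamma(v)}{(r-1)\mu},
$$
by Lemma 5(a) and summation by parts. This proves $(P_r)$.

Since $f_k=\sum_{j<k}\mathcal T^j\gamma_{k-j}$, we have $\bar\gamma=\lim_kf_k/k$. Thus, on $\mathbb R_+^K$,
$$
H_r(v)=\frac1{(r-1)\mu_K}\ \lim_{k\to\infty}\frac1k\,\mathbb EH_{r-1}\big((v\Pi_k)_{I_{r-1}}\big). \tag{14}
$$
The proof of Theorem B is complete. ∎

## 6. Tandem queues

Consider $d$ single-server stations in series, with service times $\sigma_n^{(i)}\ge0$. Then $A_n(i,j)=\sigma_n^{(j)}+\dots+\sigma_n^{(i)}$ for $j\le i$, the other entries are $-\infty$, and $B_n(i)=A_n(i,1)$. The variable $Z$ is the stationary sojourn time.

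Let $\Sigma_n^{(i)}=\sum_{k\le n}\sigma_k^{(i)}$ and $\Sigma_n^{(0)}=\sum_{k\le n}\tau_k$.

**Corollary.** *Suppose that all service and interarrival times are independent, that $\tau_1$ is non-lattice, and that no $\sigma^{(i)}_1$ is constant. Suppose that, for some $\theta>0$ and all $i$,*
$$
\mathbb E\big[\sigma_1^{(i)}e^{\theta\sigma_1^{(i)}}\big]<\infty,\qquad \mathbb Ee^{\theta(\sigma_1^{(i)}-\tau_1)}\le1,
$$
*with equality for exactly $m\ge1$ stations. Then $\mathbb P(Z>x)\sim\Gamma x^{m-1}e^{-\theta x}$ with $0<\Gamma<\infty$. If $m=d$, then*
$$
\Gamma=\frac{\varphi^m}{\theta\,(m-1)!}\prod_{i=1}^m\frac{\kappa_i}{\delta_i},
$$
*where $\varphi=1/\mathbb Ee^{-\theta\tau_1}$, $\ \delta_i=\mathbb E\big[(\sigma_1^{(i)}-\tau_1)e^{\theta(\sigma_1^{(i)}-\tau_1)}\big]$, and*
$$
\kappa_1=\exp\Big(-\sum_{n\ge1}\frac{\mathbb Ee^{\theta\min(0,\,\Sigma_n^{(1)}-\Sigma_n^{(0)})}}{n}\Big),\qquad
\kappa_i=\exp\Big(-\sum_{n\ge1}\frac{\mathbb Ee^{\theta\min(\Sigma_n^{(i-1)},\,\Sigma_n^{(i)})}}{n\varphi^n}\Big)\quad(i\ge2).
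$$

*Proof.* By Jensen's inequality, $\mathbb Ee^{\theta(\sigma_1^{(i)}-\tau_1)/2}<1$ for each $i$. The splitting inequality (4), at the exponents $\theta$ and $\theta/2$, then gives (H2). Independent non-constant variables are not a.s. equal, so there is no resonance. Theorem B gives the first assertion.

For a random walk $U_n$ with $U_0=0$ and $\mathbb Ee^{U_1}=1$,
$$
\mathbb E\Big(1-\sup_{n\ge1}e^{U_n}\Big)^+=\lim_k\frac1k\,\mathbb E\max_{0\le n<k}e^{U_n}=\exp\Big(-\sum_{n\ge1}\frac1n\mathbb E\min(1,e^{U_n})\Big). \tag{15}
$$
The first equality follows by taking successive differences in $k$. The second follows from Spitzer's identity [16],
$$
\sum_{k\ge0}z^k\,\mathbb E\max_{0\le n\le k}e^{U_n}=\exp\sum_{n\ge1}\frac{z^n}n\mathbb Ee^{U_n^+}.
$$
Substitute $\mathbb Ee^{U_n^+}=2-\mathbb E\min(1,e^{U_n})$, multiply by $(1-z)^2$, and let $z\uparrow1$.

Let $m=d$. The only good route is $m\to m-1\to\dots\to1$. It has $I_r=\{r\}$ and $\mu_{\{r\}}=\theta\delta_r$. By (10) and (15), $H_1(1)=\varphi\kappa_1/(\theta\delta_1)$.

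For $r\ge2$,
$$
\Pi_k(r,r-1)=e^{\theta\sigma_1^{(r)}}\,e^{\theta(\Sigma_k^{(r-1)}-\Sigma_k^{(0)})}\max_{0\le n<k}e^{U_n},\qquad U_n=\theta\sum_{j\le n}\big(\sigma^{(r)}_{j+1}-\sigma_j^{(r-1)}\big).
$$
Use the second factor as a change of measure. Under the new measure, $U_n$ is a random walk and $e^{U_1}$ has mean $1$. So (14) and (15) give
$$
H_r(1)=H_{r-1}(1)\,\frac{\varphi\kappa_r}{(r-1)\theta\delta_r}.
$$
The formula follows from $\Gamma=\theta^{m-1}H_m(1)$. ∎

As a check, take Poisson arrivals of rate $\lambda$ and exponential services of rate $\nu$. Then $\theta=\nu-\lambda$, $\varphi=\nu/\lambda$, $\delta_i=\theta/(\lambda\nu)$ and $\kappa_i=\theta^2/\nu^2$. This gives $\Gamma=\theta^{m-1}/(m-1)!$, in agreement with the known Erlang sojourn time.

**A resonant example.** Let $d\ge2$, and suppose that each customer has the same service time $\sigma_n$ at all stations. Let $\sigma_n$ be exponential of rate $\nu$. Let the arrivals be an independent Poisson process of rate $\lambda$, with $(1-1/d)\nu<\lambda<\nu$.

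Then (H2) holds with $\theta=\nu-\lambda$, and we have $m=d$ and $m_0=1$. Moreover
$$
\|A_1\otimes\cdots\otimes A_n\|=\sum_{k\le n}\sigma_k+(d-1)\max_{k\le n}\sigma_k .
$$
After tilting by $e^{\theta\sum_{k\le n}(\sigma_k-\tau_k)}$, the $\sigma_k$ are exponential of rate $\lambda$. Their maximum is distributed as a sum of independent exponentials of rates $\lambda,2\lambda,\dots,n\lambda$. Put $\beta=(d-1)(\nu-\lambda)/\lambda\in(0,1)$. Then
$$
a_n=\prod_{k\le n}(1-\beta/k)^{-1}\asymp n^\beta,
$$
and Theorem A gives
$$
\mathbb P(Z>x)\asymp x^{(d-1)(\nu-\lambda)/\lambda}\,e^{-(\nu-\lambda)x}.
$$
For $d=2$ this is the system of [14, Proposition 2]. On the logarithmic scale it cannot be distinguished from the tandem with independent service times. On the present scale, its prefactor is $x^{\nu/\lambda-1}$ rather than $x$.
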